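# Dirichlet's convergence theorem by horizontal slicing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Dirichlet's 1829 theorem on the convergence of Fourier series, in Jordan's stronger form for functions of bounded variation. Slicing the region under the graph of $g(t)/\sin t$ horizontally turns Dirichlet's oscillatory integral into the integral of a nonnegative function, to which dominated convergence applies directly. No oscillatory integral is estimated, and the range of integration is never split into a near part and a far part.

## 1. The theorem, earlier proofs, and what is new

For an integrable $2\pi$-periodic function $f$, the $n$-th partial sum of the Fourier series is

$$
S_nf(x)=\frac1{2\pi}\int_{-\pi}^{\pi}f(x+s)\Bigl(1+2\sum_{k=1}^n\cos ks\Bigr)\,ds .
$$

**Theorem** (Dirichlet [3], Jordan [8]). *Let $f:\mathbb R\to\mathbb R$ be $2\pi$-periodic and of bounded variation on $[-\pi,\pi]$. Then for every $x$,*

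$$
\lim_{n\to\infty}S_nf(x)=\frac{f(x+)+f(x-)}2 .
$$

Dirichlet assumed that $f$ is bounded on $[-\pi,\pi]$, with finitely many discontinuities and finitely many intervals of monotonicity. Such a function has bounded variation. After changing $f(\pi)$ if necessary, we can extend it periodically. The theorem therefore contains his result in full, including the value $\frac12[f(\pi-)+f(-\pi+)]$ at $x=\pm\pi$. (His closing paragraphs announce without proof a wider statement that would cover all continuous functions. Du Bois-Reymond later disproved it.)

### Earlier proofs

I know four routes to the theorem. Modern accounts include [5], [9], [10, Theorem 8.6] and [14, Ch. II, §8].

**(A) Alternating series** (Dirichlet [3]). Cut the integral at the zeros of the kernel and show that the pieces alternate and decrease. Treat the first $m$ pieces and the rest separately. Then take a double limit, using $\int_0^\infty \frac{\sin u}{u}\,du=\frac\pi2$.

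**(B) Second mean value theorem** (the usual textbook proof, as in [5]). Cut the integral at a small $\delta$. On the far part use the Riemann–Lebesgue lemma. On the near part use Bonnet's second mean value theorem and a uniform bound for the primitives of the kernel.

**(C) Summability** (as in [9, Ch. II, §2]). Prove Fejér's theorem [4]. Then pass from Cesàro means to partial sums, usually by the coefficient bound $O(1/n)$ and Hardy's Tauberian theorem [7].

**(D) Superposition of jumps.** Prove that the primitives of the kernel converge pointwise and are uniformly bounded. This amounts to the bounded convergence of $\sum \frac{\sin kt}{k}$. Then integrate against the Stieltjes measure $df$. The same argument is standard for Lévy's inversion formula [1, §26], and Marin [12] gives a very brief version for piecewise differentiable $f$ with integrable derivative. This is the shortest earlier route to the full theorem that I know.

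Chernoff's well-known short proof [2] needs a Dini-type condition at $x$, so it does not give Dirichlet's theorem. For example, it does not apply at $0$ to the continuous, piecewise monotone function $f(t)=1/\log(2\pi/|t|)$, $f(0)=0$.

### What is new

The contribution is the proof in Section 2. Each of (A)–(D) rests on preliminary results about oscillatory integrals or sums. Here those results are replaced by one exact identity, formula (4). It comes from the level sets of the *quotient* $g(t)/\sin t$, and it leaves only one oscillatory integral, namely $\int_0^\ell\sin u\,du=1-\cos\ell$.

The separate ingredients are old.

- Dirichlet already used the monotonicity of $g(t)/\sin t$ and the rescaling $u=Nt$.
- Horizontal slicing is the layer-cake formula [11, §1.13].
- The nonnegative primitive $1-\cos$ is a familiar device, both for sine transforms of monotone functions (see [13]) and for the Dirichlet integral (see [6]).
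- Finding the constant by testing on a constant function is also classical.

I know of no earlier proof of the theorem that combines them in this way, although for so old a theorem I cannot exclude one.

## 2. The proof

For $N>0$ and a bounded measurable function $g$ on $(0,\pi/2)$, put

$$
I_N(g)=\int_0^{\pi/2}g(t)\,\frac{\sin Nt}{\sin t}\,dt .
$$

Summing $2\sin t\cos 2kt=\sin(2k+1)t-\sin(2k-1)t$ over $k$ gives

$$
1+2\sum_{k=1}^n\cos 2kt=\frac{\sin(2n+1)t}{\sin t},
\qquad\text{and hence}\qquad I_{2n+1}(1)=\frac\pi2 . \tag{1}
$$

**Lemma.** *Let $g$ be bounded, nonnegative and nonincreasing on $(0,\pi/2)$, and let $c=g(0+)$. Then $I_N(g)\to\pi c/2$ as $N\to\infty$.*

*Proof.* Define

$$
G_N(u)=\frac{g(u/N)}{N\sin(u/N)}\quad\text{for }0<u<N\pi/2,
$$

and $G_N(u)=0$ for $u\ge N\pi/2$. This function is nonnegative and nonincreasing. Since $\sin t\ge t/2$ on $(0,\pi/2)$ and $(\sin t)/t\to1$ as $t\to0$, we have for each $u>0$

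$$
G_N(u)\le \frac{2c}{u},\qquad G_N(u)\to\frac cu . \tag{2}
$$

For $v>0$, the set $\{u>0:G_N(u)>v\}$ is an interval starting at $0$, possibly empty. Call its length $\ell_N(v)$. By (2), it contains no point beyond $2c/v$. Also by (2), each fixed positive $u<c/v$ eventually lies in it, and each fixed $u>c/v$ eventually lies outside it. Therefore

$$
\ell_N(v)\le\frac{2c}{v},\qquad \ell_N(v)\to\frac cv . \tag{3}
$$

Substitute $u=Nt$ in $I_N(g)$. The result is the integral of $\sin u$ over the region $0<v<G_N(u)$, which we compute by horizontal slices:

$$
I_N(g)=\int_0^\infty G_N(u)\sin u\,du
=\int_0^\infty\!\!\int_0^{\ell_N(v)}\sin u\,du\,dv
=\int_0^\infty\bigl(1-\cos\ell_N(v)\bigr)\,dv . \tag{4}
$$

Fubini's theorem applies because $G_N(u)|\sin u|$ is at most $2c$ and vanishes for $u\ge N\pi/2$.

Since $1-\cos\ell\le\ell^2/2$, the last integrand lies between $0$ and the integrable function $\min(2,\,2c^2/v^2)$. By (3) and dominated convergence,

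$$
I_N(g)\longrightarrow\int_0^\infty\Bigl(1-\cos\frac cv\Bigr)\,dv .
$$

This limit depends on $g$ only through $c$. So it equals the limit for the constant function $c$, which is $\pi c/2$ by (1). ∎

*Proof of the theorem.* Fix $x$ and put $g(t)=f(x+2t)+f(x-2t)$. This function has bounded variation on $[0,\pi/2]$. Following Jordan, let

$$
W(t)=\sup|g|+\operatorname{Var}\bigl(g;[t,\pi/2]\bigr).
$$

For $s<t$ we have $W(s)-W(t)\ge|g(s)-g(t)|$. Hence $W$ and $W-g$ are bounded, nonnegative and nonincreasing. Applying the lemma to both and subtracting gives $I_N(g)\to\frac\pi2\,g(0+)$.

Finally, substitute $s=\pm2t$ in the formula for $S_nf(x)$ and use (1):

$$
S_nf(x)=\frac1\pi\,I_{2n+1}(g)\longrightarrow\frac{g(0+)}2=\frac{f(x+)+f(x-)}2 .
$$

∎

This completes the proof. It does not depend on anything below.

## 3. Why this is simpler

The proof does not use the Riemann–Lebesgue lemma, localization, a mean value theorem for integrals, alternating series, integration by parts, Stieltjes integrals or summability. It needs neither the value nor the convergence of $\int_0^\infty\frac{\sin u}{u}\,du$. It has no auxiliary cutoff and takes a single limit.

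The closest competitor is (D). That proof writes

$$
I_{2n+1}(g)=\frac\pi2\,g(0+)+\int_{(0,\pi/2)}R_n\,dg,
\qquad
R_n(t)=\int_t^{\pi/2}\frac{\sin(2n+1)s}{\sin s}\,ds .
$$

Both proofs use (1), one interchange of integrals and one application of dominated convergence. They differ in the work needed to justify dominated convergence.

| | Proof (D) | This proof |
|---|---|---|
| Function decomposed into indicators of intervals | $g(t)$ | $g(t)/\sin t$ |
| Inner integral | $R_n(t)$, which must be estimated | $1-\cos\ell$, exactly |
| Pointwise limit | a lemma, proved by Riemann–Lebesgue or by integration by parts | read off from $(\sin t)/t\to1$ |
| Majorant | a second lemma, $\sup_{n,t}\lvert R_n(t)\rvert<\infty$, usually proved by cutting at $1/n$ or by alternating series | read off from $\sin t\ge t/2$ and $1-\cos\ell\le\ell^2/2$ |

The two lemmas contain the real difficulty of (D). They say that Fourier series of step functions converge boundedly. In the present proof their place is taken by the passage from (2) to (3), which involves no cancellation.

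In fact both lemmas now follow as special cases. Formula (4) gives

$$
0\le I_N(g)\le\int_0^\infty\min(2,\,2c^2/v^2)\,dv=4c .
$$

Taking $g$ to be the indicator of $(0,t)$, we get $|R_n(t)|\le4$ from this bound and $R_n(t)\to0$ from our lemma.

## 4. Two complements

### 4.1. Measure theory is only a convenience

The appeals to Fubini's theorem and dominated convergence conceal no difficulty. Both can be checked directly with Riemann integrals.

*The interchange in (4).* Fix $N$ and $Y>0$, and put $\eta=Y/m$ for a positive integer $m$. The step function $\eta\sum_{j=1}^m\mathbf 1_{\{G_N>j\eta\}}$ differs from $\min(G_N,Y)$ by at most $\eta$, and both vanish for $u\ge N\pi/2$. Its integral against $\sin u$ is the Riemann sum $\eta\sum_{j=1}^m(1-\cos\ell_N(j\eta))$. Since $\ell_N$ is bounded and monotone, letting $m\to\infty$ gives

$$
\int_0^\infty\min(G_N(u),Y)\sin u\,du=\int_0^Y\bigl(1-\cos\ell_N(v)\bigr)\,dv .
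$$

The left side differs from $I_N(g)$ by at most $2c\,\ell_N(Y)\le4c^2/Y$. Letting $Y\to\infty$ gives (4).

*The passage to the limit.* From $G_N(u)=G_1(u/N)/N$ we get $\ell_N(v)=N\ell_1(Nv)$, and so $\ell_N(v)=\ell_{Nv}(1)/v$. Thus the convergence in (3) is uniform on every interval $[a,b]\subset(0,\infty)$. The part of the last integral in (4) outside $[a,b]$ is at most $2a+2c^2/b$ for every $N$, and the same bound holds for the limiting integral. This bound is arbitrarily small when $a$ is small and $b$ is large.

### 4.2. Uniform convergence

Dirichlet's theorem is pointwise, but modern statements often add uniformity. The same argument gives it.

**Corollary.** *Let $f$ be as in the theorem, and let $K$ be a compact set of continuity points of $f$. Then $S_nf\to f$ uniformly on $K$.*

*Proof.* The proof of the lemma allows $g$ to depend on $N$. Suppose that each $g_N$ is nonincreasing, that $0\le g_N\le M$, and that $g_N(u/N)\to c$ for every $u>0$ as $N\to\infty$ along some sequence. Then (2) and (3) hold with upper bounds $2M/u$ and $2M/v$. Hence $I_N(g_N)\to\int_0^\infty(1-\cos(c/v))\,dv=\pi c/2$ along that sequence.

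By compactness and the continuity of $f$ at points of $K$, it suffices to show that $S_{n_j}f(x_j)\to f(x)$ whenever $n_1<n_2<\cdots$ and $x_j\to x\in K$.

On $[x-2\pi,x+2\pi]$, write $f=p-q$ with $p,q$ bounded and nonincreasing. Since $f$ is continuous at $x$, the functions $p$ and $q$ have the same left jump and the same right jump there. Subtract from both the step function with those jumps, and add a common constant. We may then assume that $p,q$ are continuous at $x$ and take values in some interval $[0,M]$.

For large $j$ and $0<t<\pi/2$,

$$
f(x_j+2t)+f(x_j-2t)=p(x_j+2t)-q(x_j+2t)+\bigl[M-q(x_j-2t)\bigr]-\bigl[M-p(x_j-2t)\bigr].
$$

Each of the four functions of $t$ on the right satisfies the conditions of the first paragraph, with $N=2n_j+1$. The respective constants $c$ are $p(x)$, $q(x)$, $M-q(x)$ and $M-p(x)$. Their signed sum is $2f(x)$, so $S_{n_j}f(x_j)\to f(x)$. ∎

## References

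1. P. Billingsley, *Probability and Measure*, 3rd ed., Wiley, 1995.
2. P. R. Chernoff, Pointwise convergence of Fourier series, *Amer. Math. Monthly* **87** (1980), 399–400.
3. P. G. Lejeune Dirichlet, Sur la convergence des séries trigonométriques qui servent à représenter une fonction arbitraire entre des limites données, *J. Reine Angew. Math.* **4** (1829), 157–169; arXiv:0806.1294.
4. L. Fejér, Untersuchungen über Fouriersche Reihen, *Math. Ann.* **58** (1904), 51–69.
5. G. B. Folland, *Real Analysis*, 2nd ed., Wiley, 1999, §8.5.
6. D. Goldberg and A. Vinciguerra, From the Dirichlet integral to Lobachevsky's formula: a formalization in Lean 4, arXiv:2608.07366 (2026).
7. G. H. Hardy, Theorems relating to the summability and convergence of slowly oscillating series, *Proc. London Math. Soc.* (2) **8** (1910), 301–320.
8. C. Jordan, Sur la série de Fourier, *C. R. Acad. Sci. Paris* **92** (1881), 228–230.
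9. Y. Katznelson, *An Introduction to Harmonic Analysis*, 3rd ed., Cambridge University Press, 2004.
10. R. S. Laugesen, *Harmonic Analysis Lecture Notes*, arXiv:0903.3845.
11. E. H. Lieb and M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.
12. A. Marin, Le capo du troupeau des séries de Fourier, arXiv:1211.3914 (2012).
13. E. J. G. Pitman, On the behaviour of the characteristic function of a probability distribution in the neighbourhood of the origin, *J. Austral. Math. Soc.* **8** (1968), 423–443.
14. A. Zygmund, *Trigonometric Series*, Vol. I, 2nd ed., Cambridge University Press, 1959.
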